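\documentclass[amsmath,amssymb,11pt,prd,onecolumn,nofootinbib]{revtex4}
\newcommand{\Eps}{E_{\rm ps}}
\newcommand{\ups}{u_{\rm ps}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Number of Images in Strong Gravitational Lensing by the Kiselev Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many images a Kiselev black hole produces, for every state parameter $-1\le w_q<-\frac13$ and every static source and observer, with no weak or strong deflection approximation. For $w_q\le-\frac23$ there is exactly one image of each order. For $-\frac23<w_q<-\frac13$, where the orbit integral is in general not elliptic, we find an exact representation of the bending angle that is valid up to the photon sphere. It shows that a weighted derivative of the angle swept by the ray is strictly convex. The lens therefore has at most two radial critical circles and at most three images of each order. Triple images occur for some source and observer if and only if the mass is below a critical value. This value is positive throughout $-\frac23<w_q<-\frac13$, and we compute its exponentially small asymptotics as $w_q\to-\frac23$. The primary image is always single, whereas arbitrarily many relativistic images can be tripled.
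\end{abstract}

\maketitle

\section{Introduction}

Gravitational lensing began as a test of general relativity at the eclipse of 1919 \cite{Dyson}, and became an astronomical tool after the discovery of a doubly imaged quasar in 1979 \cite{Walsh}. Near a black hole the deflection is unbounded. Darwin showed in 1959 that a Schwarzschild black hole forms infinitely many images of one source \cite{Darwin}. Virbhadra and Ellis studied these relativistic images with a lens equation \cite{VE}. Bozza described them for general spherical black holes in the strong deflection limit \cite{Bozza}, which was later extended to finite distances \cite{BS}. Perlick gave an exact lens equation that does not need asymptotic flatness \cite{Perlick}.

It is usually assumed that there is one image of each order, or equivalently that the deflection is monotonic. Tsupko, Aratore and Perlick recently stressed that this has to be checked metric by metric \cite{TAP}. Among asymptotically flat metrics they constructed an artificial counterexample and knew of no physically relevant one. A shell of matter around the hole can also spoil monotonicity \cite{Leite}. In thin-lens theory, a point mass inside an extended lens can produce two radial critical curves, which disappear above a critical mass \cite{MWK,RKW}.

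The discovery of cosmic acceleration \cite{Riess,Perl} prompted the study of black holes in media with negative pressure. The most widely used model is that of Kiselev \cite{Kiselev}. Its source is traditionally called quintessence, although it is an anisotropic fluid whose state parameter $w_q$ refers to the mean pressure \cite{Visser}. For $w_q=-\frac23$ the light orbits are elliptic \cite{Fernando}. Younas, Jamil, Bahamonde and Hussain used this to express the bending angle by elliptic integrals, and derived approximate positions and magnifications of the relativistic images \cite{Younas}. Later work treated the deflection perturbatively \cite{SB} and added charge, with the strong field approximation for general $w_q$ \cite{ABJ}. Liu, Liang and Jia obtained weak field series for general $w_q$ at finite distance and solved the lens equation for the two weak field images \cite{LLJ}. To our knowledge, the full set of images has not been determined for general $w_q$.

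In this paper we determine it for $-1\le w_q<-\frac13$. The value $w_q=-\frac23$ of Ref.~\cite{Younas} turns out to be exactly the boundary between two behaviors. At and below it, each order contains one image, by a standard curvature argument. Above it, we prove that there are at most two radial critical circles and at most three images of each order. We also prove that both bounds are attained, for suitable source and observer, precisely when the mass is below a critical value. These statements for $w_q>-\frac23$, together with the representation (\ref{exact}) on which they rest, are our main result.

Sections II and III set up the null geodesics and the lens equation. Section IV relates the bending angle to the optical curvature and settles $w_q\le-\frac23$. Section V derives the exact representation and the convexity property. The critical mass is obtained in Sec.~VI and estimated in Sec.~VII. The images are counted in Sec.~VIII, and Sec.~IX is a discussion. Geometrized units are used throughout.

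\section{Null Geodesics in Kiselev Spacetime}

The line element is \cite{Kiselev}
\begin{equation}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega^2,\qquad f=1-\frac{2M}{r}-\sigma r^{q},\qquad q=-(3w_q+1),
\end{equation}
with $M,\sigma>0$ and $0<q\le2$. The range $-\frac23<w_q<-\frac13$ corresponds to $0<q<1$. We write
\begin{equation}
u=\frac1r,\qquad p=2-q,\qquad m=2Mu,\qquad s=\sigma u^{-q},\qquad \eta=M\sigma^{1/q}=\tfrac12\,m\,s^{1/q}.
\end{equation}
The constant $\eta$ is the mass in units of the length $\sigma^{-1/q}$. A dot will denote $d/d\ln u$, so that
\begin{equation}\label{fdots}
f=1-m-s,\qquad \dot f=qs-m,\qquad \ddot f=-m-q^2s .
\end{equation}
The function $f$ has a single maximum, at the point $u_*$ where $m_*=qs_*$. This maximum is positive when $(1+q)s_*<1$, that is, when
\begin{equation}
\eta<\eta_e=\frac q2\,(1+q)^{-1-1/q}.
\end{equation}
For $q=1$ this is the condition $M\sigma<\frac18$ of Ref.~\cite{Younas}. The static region is then $u_c<u<u_h$, between the cosmological horizon $u_c$ and the event horizon $u_h$.

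A nonradial light ray with impact parameter $b$ lies in a plane, where its polar angle $\varphi$ obeys
\begin{equation}\label{orbit}
\Big(\frac{du}{d\varphi}\Big)^2=E-U(u),\qquad E=\frac1{b^2},\qquad U=u^2f=u^2-2Mu^3-\sigma u^p .
\end{equation}
In the extreme and naked singularity cases, $\eta\ge\eta_e$, we have $U\le0$ everywhere. There is then no static observer, and no ray with finite $b$ has a turning point. We therefore assume $\eta<\eta_e$.

\section{Critical Variables and the Lens Equation}

The function $U'/u=2-3m-ps$ is strictly concave in $\ln u$. For $0<p<2$ it tends to $-\infty$ at both ends. Since $U$ is negative near $u=0$ and positive in the static region, $U'$ has exactly two positive zeros, both simple:
\begin{equation}
u_-<u_c<\ups<u_h,\qquad E_-=U(u_-)<0,\qquad \Eps=U(\ups)>0 .
\end{equation}
The point $u_-$ is a minimum of $U$ beyond the cosmological horizon (for $p=0$ it moves to $u=0$). The maximum $\ups$ is the photon sphere. Because $U'/u$ is decreasing from $\ups$ onward,
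\begin{equation}\label{inner}
3m>pqs\qquad\text{for } u\ge\ups .
\end{equation}

Place a static observer at $u_O$ and a static source at $u_S$, not both on the photon sphere. Write $U_i=U(u_i)$ for $i=O,S$, and let $\gamma$ be the angle between the two positions at the center. A ray that sweeps the total angle $\Phi$ joins them if $\Phi=\pm\gamma$ modulo $2\pi$ \cite{Perlick}. For $0<\gamma<\pi$ the lens equation is thus
\begin{equation}\label{lens}
\Phi=\Phi_n,\qquad \Phi_n=\begin{cases}n\pi+\gamma,& n=0,2,4,\dots,\\ (n+1)\pi-\gamma,& n=1,3,5,\dots,\end{cases}
\end{equation}
and $n$ is the order of the image. Einstein rings correspond to $\Phi=k\pi$, $k\ge1$. An image is seen at the angle $\Theta$ from the radial direction given by $\sin^2\Theta=U_O/E$.

A ray without a turning point has $\Phi=|\int_{u_O}^{u_S}(E-U)^{-1/2}du|$, which has negative $E$-derivative and tends to zero as $E\to\infty$. If $\ups$ lies in the closed interval between $u_O$ and $u_S$, all rays are of this kind, and they realize every $\Phi>0$ exactly once.

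Suppose instead that both ends lie on one side of the photon sphere, and put $E_0=\max(U_O,U_S)$. The rays without a turning point realize each $\Phi$ in an interval $(0,\Phi_*]$ once, with $\Phi_*=0$ if $u_O=u_S$. All other rays have one turning point $u_0$, with $U(u_0)=E$, and
\begin{equation}\label{Phi}
\Phi(E)=\phi_O+\phi_S,\qquad \phi_i(E)=\Big|\int_{u_i}^{u_0}\frac{du}{\sqrt{E-U}}\Big|,\qquad E_0<E<\Eps .
\end{equation}
This function starts from $\Phi_*$ at $E_0$ and diverges at $\Eps$. The finite-distance bending angle \cite{Ishihara} is $\hat\alpha=\Phi-\pi+\sum_i\arcsin\sqrt{U_i/E}$, but it is $\Phi$ that enters the lens equation. Counting the images amounts to finding the zeros of $\Phi'=d\Phi/dE$. These zeros are the radial critical circles on the observer's sky.

\section{Bending Angle and Optical Curvature}

Let $h(V)$ be the inverse of $U$ on the relevant side of the photon sphere, and let $G(V)=\sqrt V\,|h'(V)|$. The substitution $U=E\tau$ gives $\phi_i=\int_{U_i/E}^1G(E\tau)\,[\tau(1-\tau)]^{-1/2}d\tau$. Differentiating,
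\begin{equation}\label{dphi}
E\,\phi_i'(E)=\frac{\sqrt{U_i}\,G(U_i)}{\sqrt{E-U_i}}+\int_{U_i}^{E}\frac{\sqrt V\,G'(V)}{\sqrt{E-V}}\,dV .
\end{equation}
From $U'=u(2f+\dot f)$ and $U''=2f+3\dot f+\ddot f$ we find
\begin{equation}\label{K}
\frac{VG'}{G}=\frac{U'^2-2UU''}{2U'^2}=-\frac{2K}{U'^2},\qquad 4r^2K=2f\,[\,q(1-q)s-2m\,]-(qs-m)^2 .
\end{equation}
Here $K$ is the Gaussian curvature of the equatorial optical metric. A ray that meets only points with $K\le0$ thus has $\Phi'>0$. This is the familiar absence of focusing on an optical surface of negative curvature \cite{GW}.

For $q\ge1$, Eq.~(\ref{K}) gives $K<0$ in the whole static region. For $q<1$ it gives $K<0$ inside the photon sphere, because (\ref{inner}) implies $2m>\frac23pqs>q(1-q)s$ there. We conclude:

\medskip\noindent{\bf Result 1.} {\it If $-1\le w_q\le-\frac23$, or if the source or the observer lies on or inside the photon sphere, there is no radial critical circle and every $\Phi>0$ is realized by exactly one ray.}\medskip

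From now on $0<q<1$, so that $1<p<2$, and $u_O,u_S<\ups$. Now $K$ can be positive, and we record where. Equation~(\ref{K}) first requires $q(1-q)s>2m$. Moreover,
\[
(1-q)(qs-m)^2-qs\,[\,q(1-q)s-2m\,]=2q^2sm+(1-q)m^2>0,
\]
so $K>0$ also requires $2(1-q)f>qs$. Since $f<1-s$,
\begin{equation}\label{Kpos}
K>0\quad\Longrightarrow\quad m<\tfrac12q(1-q)s\quad\text{and}\quad s<\frac{2(1-q)}{2-q}.
\end{equation}

\section{Exact Bending Angle for $-\frac23<w_q<-\frac13$}

When $K$ changes sign, Eq.~(\ref{dphi}) no longer controls the zeros of $\Phi'$. We continue the inverse potential to complex values of $E$ instead. Counting zeros through the behavior on the cuts is in the spirit of Petrov's work on elliptic integrals \cite{Petrov}, and our first step parallels a known property of the Lambert function \cite{KJC}. Below, $h$ is the inverse of $U$ on the whole interval $(u_-,\ups)$, and $u^p$ has its principal value in the closed upper half plane.

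\subsection{The inverse potential}

Write $u=\rho e^{i\psi}$, and let $\mathcal S$ be the union of the quadrant $0<\psi<\frac\pi2$ with the region $\rho>u_*$, $0<\psi<\frac{2\pi}3$. With $m$ and $s$ evaluated at $\rho$,
\begin{equation}\label{ImU}
\rho^{-2}\im U=\sin2\psi-m\sin3\psi-s\sin p\psi .
\end{equation}
We show that $\im U\le0$ on the four parts of the boundary of $\mathcal S$.

(i) For $\psi=0$ the expression (\ref{ImU}) vanishes.

(ii) For $\psi=\frac\pi2$ and $\rho\le u_*$ it equals $m-s\sin\frac{q\pi}2\le m-qs\le0$.

(iii) For $\psi=\frac{2\pi}3$ and $\rho\ge u_*$ it is at most $-\frac{\sqrt3}2(1-s)<0$, since $\sin p\psi>-\frac{\sqrt3}2$.

(iv) For $\rho=u_*$ and $\frac\pi2\le\psi\le\frac{2\pi}3$ it equals $[1-(1+q)s_*]\sin2\psi-s_*g(q)$, where
\[
g(\lambda)=\lambda\sin3\psi+\sin[(2-\lambda)\psi]-(1+\lambda)\sin2\psi .
\]
The first term is nonpositive. We have $g(-1)=g(0)=0$ and $g(1)=2\sin2\psi\,(\cos\psi-1)\ge0$. Also $g$ is convex on $[-1,\lambda_0]$ and concave on $[\lambda_0,1]$, where $\lambda_0=2-\pi/\psi\in[0,\frac12]$. Convexity gives $g\ge0$ on $[0,\lambda_0]$, and concavity then gives $g\ge0$ on $[\lambda_0,1]$.

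For $\im V>0$, therefore, no root of $U(u)=V$ lies on the boundary of $\mathcal S$. All roots obey $|u|\le C(1+|V|^{1/3})$ with a constant $C$. By Rouch\'e's theorem, the number of roots in $\mathcal S$ is independent of $V$. Take $V=iR$ with $R\to\infty$ and put $u=(R/2M)^{1/3}\xi$. The equation tends to $\xi^3=-i$, whose only solution with $0\le\arg\xi\le\frac{2\pi}3$ is the simple one $\xi=i$. So there is always exactly one root in $\mathcal S$. It is simple, and hence holomorphic in $V$. Near the real interval $(E_-,\Eps)$ it coincides with the continuation of $h$, because $h'>0$ there.

Thus $h$ maps the upper half plane holomorphically into itself. By Nevanlinna's theorem \cite{Donoghue}, such a function has the form
\[
h(V)=a+\beta V+\int_{\mathbb R}\Big(\frac1{t-V}-\frac t{1+t^2}\Big)d\omega(t),
\]
where $a$ is real, $\beta=\lim_{R\to\infty} h(iR)/(iR)$, and the positive measure $d\omega$ is the weak limit of $\pi^{-1}\im h(t+i\epsilon)\,dt$. Our bound on the roots shows that $\beta=0$, and that $\omega$ has a density of size $O(1+|t|^{1/3})$. The density vanishes on $(E_-,\Eps)$. Put $V=E_-+v$ and subtract the limit $v\to0^+$, in which $h\to u_-$. For $0<v<\Eps-E_-$ we obtain
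\begin{equation}\label{nev}
h=u_-+\frac1\pi\int_0^\infty\frac{v\,y(t)\,dt}{t\,(t+v)}+\sum_{k\ge1}a_kv^k,
\end{equation}
where
\begin{equation}
y(t)=\im h(E_--t+i0),\qquad a_k=\frac1\pi\int_{\Eps}^\infty\frac{\im h(t+i0)}{(t-E_-)^{k+1}}\,dt\ \ge0 .
\end{equation}

\subsection{The cut $E<E_-$}

Positivity of $y$ is not enough for our purpose. We need to know that
\begin{equation}\label{Pdef}
P(\tau)=\int_0^\tau\frac{y'(t)\,dt}{\sqrt{\tau-t}}
\end{equation}
is decreasing. Fix $E=E_--\tau$ with $\tau>0$. On the upper side of the negative axis,
\[
U(-\rho)=\rho^2+2M\rho^3-\sigma\rho^pe^{-i\pi q}.
\]
The imaginary part is positive. The real part exceeds $\rho^2-\sigma\rho^p$, which is greater than $U(\rho)\ge E_-$ for $\rho\le\ups$ and positive for $\rho>\ups$. Hence
\begin{equation}\label{arg}
0<\arg\,[\,U(-\rho)-E\,]<\frac\pi2 .
\end{equation}
On the positive axis, $U-E$ has a single zero $u_3>\ups$, and it is positive before this zero.

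Now follow $\arg(U-E)$ around the upper half plane. It has no net change along $(-\infty,u_3)$. It changes by $-\pi$ on a small detour above $u_3$, and by $3\pi$ on a large semicircle. There is therefore exactly one root $\zeta(\tau)$ in the upper half plane. It is simple, and so analytic in $\tau$. Near $\tau=0$ it is analytic in $\sqrt\tau$, with $\zeta=u_-+i\sqrt{2\tau/U''(u_-)}+O(\tau)$. The boundary value $h(E+i0)$ must be $\zeta$ or $u_3$. It cannot be $u_3$, because $U'(u_3)<0$ makes $\im U$ negative just above $u_3$. Thus $y=\im\zeta$, and $P(0^+)$ is finite.

Let $\Gamma$ be the simple arc $\zeta(t)$, $0\le t\le\tau$. On it $U-E=\tau-t$, so
\[
P(\tau)=\im\int_\Gamma\frac{du}{\sqrt{U-E}}
\]
with the positive root. In the upper half plane slit along $\Gamma$, choose the branch $W$ of $(U-E)^{1/2}$ that is positive on $(u_-,u_3)$. It is positive on the right bank of $\Gamma$ and negative on the left bank. On $(-\infty,u_-)$ it is minus the principal root, by (\ref{arg}). On $(u_3,\infty)$ it is $-i\sqrt{E-U}$. As $|W|$ grows like $|u|^{3/2}$, Cauchy's theorem for $1/W$ gives
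\[
-\int_{-\infty}^{u_-}\frac{du}{\sqrt{U-E}}-2\int_\Gamma\frac{du}{\sqrt{U-E}}+\int_{u_-}^{u_3}\frac{du}{\sqrt{U-E}}+i\int_{u_3}^\infty\frac{du}{\sqrt{E-U}}=0 .
\]
The imaginary part of this identity is
\begin{equation}\label{P}
2P(\tau)=\int_{u_3}^\infty\frac{du}{\sqrt{E-U}}-\int_0^\infty\im\,[\,U(-\rho)-E\,]^{-1/2}\,d\rho .
\end{equation}

Both terms are positive and increase with $E$. For the second, put $Z=U(-\rho)-E$. By (\ref{arg}), both $-\im Z^{-1/2}$ and its $E$-derivative $-\frac12\im Z^{-3/2}$ are positive. For the first, substitute $u=u_3z$ to get $\int_1^\infty Q^{-1/2}dz$, where
\begin{equation}\label{Q}
Q(z)=1-z^2-m(1-z^3)-s(1-z^p)
\end{equation}
with $m$ and $s$ evaluated at $u_3$. For $z>1$ we have $(z^3-1)/3\ge(z^p-1)/p$, so by (\ref{inner})
\[
\frac{\partial Q}{\partial\ln u_3}=m(z^3-1)-qs(z^p-1)\ge\frac{z^p-1}{p}\,(3m-pqs)>0 .
\]
The integral thus decreases with $u_3$, and $u_3$ decreases with $E$. In both terms the integrands decrease to zero as $\tau\to\infty$. Consequently $P$ decreases strictly from $P(0^+)$ to $0$, and $d\nu=-dP$ is a finite, nonzero, positive measure on $(0,\infty)$.

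\subsection{Representation and convexity}

Abel inversion of (\ref{Pdef}), with $P(\tau)=\int_\tau^\infty d\nu(\kappa)$, gives
\[
y(t)=\frac1\pi\int_0^t\frac{P(\tau)\,d\tau}{\sqrt{t-\tau}}=\frac2\pi\int_0^\infty\Big(\sqrt t-\sqrt{\max(t-\kappa,0)}\Big)d\nu(\kappa).
\]
We insert this in (\ref{nev}) and use $\frac1\pi\int_\kappa^\infty\frac{v\sqrt{t-\kappa}}{t(t+v)}\,dt=\sqrt{v+\kappa}-\sqrt\kappa$ for $\kappa\ge0$. All integrands are nonnegative, so the order of integration may be exchanged, and
\begin{equation}
h=u_-+\frac2\pi\int_0^\infty\big(\sqrt v+\sqrt\kappa-\sqrt{v+\kappa}\,\big)\,d\nu(\kappa)+\sum_{k\ge1}a_kv^k .
\end{equation}
Let $X=E-E_-$. Then $\int_{u_-}^{u_0}(E-U)^{-1/2}du=\int_0^X(X-v)^{-1/2}\,(dh/dv)\,dv$, which we evaluate term by term. Removing the part of the integral between $u_-$ and $u_i$, we arrive at
\begin{equation}\label{exact}
\phi_i(E)=\frac2\pi\int_0^\infty\arctan\sqrt{\frac\kappa X}\;d\nu(\kappa)+\sum_{k\ge1}c_kX^{k-1/2}-\int_{u_-}^{u_i}\frac{du}{\sqrt{E-U}} .
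\end{equation}
Here $c_k=k\,a_k\,\Gamma(k)\sqrt\pi/\Gamma(k+\frac12)\ge0$. The series converges for every $U_i<E<\Eps$, that is, up to the photon sphere. Neither $\nu$ nor the $c_k$ depend on the source or the observer.

Differentiating (\ref{exact}) and multiplying by $X^{3/2}$ gives
\begin{equation}\label{chi}
X^{3/2}\phi_i'=-\frac1\pi\int_0^\infty\frac{\sqrt\kappa\,X}{X+\kappa}\,d\nu(\kappa)+\sum_{k\ge1}\Big(k-\frac12\Big)c_kX^k+\frac12\int_{u_-}^{u_i}\Big(1-\frac{U-E_-}{X}\Big)^{-3/2}du .
\end{equation}
Each term is convex in $X$. The first has the second derivative $\frac2\pi\int\kappa^{3/2}(X+\kappa)^{-3}d\nu>0$. The second is a power series with nonnegative coefficients. In the third $0\le U-E_-<X$, so the integrand is a series in $1/X$ with nonnegative coefficients. Adding the contributions of source and observer, we find
\begin{equation}\label{convex}
\chi''(E)>0\quad\text{on }(E_0,\Eps),\qquad\text{where}\quad\chi(E)=(E-E_-)^{3/2}\,\Phi'(E).
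\end{equation}
At $E_0$ the first term of (\ref{dphi}) makes $\chi\to+\infty$. At $\Eps$ the angle $\Phi$ diverges, so the convex function $\chi$ is unbounded above and also tends to $+\infty$. The sign of $\min\chi$ now decides between three cases.

\medskip\noindent{\bf Result 2.} {\it Let $-\frac23<w_q<-\frac13$, with source and observer outside the photon sphere. Then $\Phi'$ has no zero, one double zero, or exactly two simple zeros $E_1<E_2$. In the first two cases $\Phi$ is strictly increasing. In the third it increases to $\Phi_+=\Phi(E_1)$, decreases to $\Phi_-=\Phi(E_2)$, and then increases to infinity.}\medskip

In the third case the two radial critical circles are folds of the lens map.

\section{Critical Mass}

Let $\phi_c(E)$, $0<E<\Eps$, be the angle $\phi_i$ with the end point on the cosmological horizon. Then
\begin{equation}\label{ends}
\phi_i'(E)=\phi_c'(E)+\frac12\int_{u_c}^{u_i}\frac{du}{(E-U)^{3/2}} .
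\end{equation}
Moving either end outward lowers $\Phi'$, so folds persist once they are present. If $\phi_c'\ge0$ everywhere, no static pair has a radial critical circle. If $\phi_c'<0$ somewhere, all pairs close enough to the cosmological horizon have two folds.

We now show that $\phi_c'(E)$ increases with $M$ at fixed $E$, $\sigma$ and $q$. By (\ref{dphi}) with $U_i=0$, it suffices to prove that $\partial_MG$ increases with $V$. Differentiating $U(h)=V$ gives $\partial_Mh=2h^3h'$, and therefore
\[
\partial_MG=\sqrt V\,(2h^3h')'=\sqrt U\,\frac{6u^2U'-2u^3U''}{U'^3}=\frac{2u\sqrt f\,(4f-\ddot f)}{(2f+\dot f)^3}>0 .
\]
Put $A=\dot f/f$ and $B=-\ddot f/f$. Then $B>0$, and $A>-2$ outside the photon sphere. Equation~(\ref{fdots}) implies $\dddot f=q\dot f+(1-q)\ddot f$, so
\[
L\equiv\frac{d\ln\partial_MG}{d\ln u}=1+\frac A2+\frac{(4-q)A+(1-q)B}{4+B}+\frac{3(B-2A)}{2+A}.
\]
If $A\le0$, the last two terms are at least $A$ and $-3A$ respectively, and $L>0$. If $A>0$, the numerator of the third term is at least $3A$, and
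\[
(2+A)(4+B)\,L\ge(5A^2-10A+8)+B\,\big(\tfrac12A^2-4A+14+3B\big)>0,
\]
because both quadratics in $A$ have negative discriminant. This proves the monotonicity.

Lowering $M$ also raises $\Eps$. Hence, if $\phi_c'(E)<0$ for one mass, the same holds at this $E$ for all smaller masses. The condition is open in $M$, and by scaling it depends only on $q$ and $\eta$. It thus holds exactly on an interval $0<\eta<\eta_*(q)$. We show in Sec.~VII that this interval is not empty.

For an upper bound, note that $\phi_c'<0$ requires $K>0$ somewhere. Inserting (\ref{Kpos}) in $\eta=\frac12ms^{1/q}$ gives
\[
\frac{\eta_*}{\eta_e}\le\frac{1-q}2\Big[1+\frac{q(1-2q)}{2-q}\Big]^{1+1/q}\le\frac{1-q}2\exp\frac{(1+q)(1-2q)}{2-q}\le\frac{\sqrt e}2\,(1-q)<1 .
\]

\medskip\noindent{\bf Result 3.} {\it For each $-\frac23<w_q<-\frac13$ there is a critical value $\eta_*$, with $0<\eta_*\le\frac{\sqrt e}{2}(3w_q+2)\,\eta_e$. If $M\sigma^{1/q}\ge\eta_*$, no static source and observer have a radial critical circle. If $M\sigma^{1/q}<\eta_*$, there are exactly two whenever both are sufficiently near the cosmological horizon.}

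\section{Weak Field Limit}

We measure lengths in units of $\sigma^{-1/q}$ and label a ray by its closest approach $r_0=1/u_0$. In this section $m=2\eta/r_0$ and $s=r_0^q$ are evaluated there, and $z_i=r_0/r_i$. With $Q$ from (\ref{Q}), we have $\phi_i=\int_{z_i}^1Q^{-1/2}dz$. The derivative $\dot\phi_i=d\phi_i/d\ln u_0$ has the sign of $\phi_i'$ and equals
\begin{equation}\label{dot}
\dot\phi_i=\frac{z_i}{\sqrt{Q(z_i)}}+\frac12\int_{z_i}^1\frac{m(1-z^3)-qs(1-z^p)}{Q^{3/2}}\,dz .
\end{equation}
On $[0,1]$ we have $\frac p2(1-z^2)\le1-z^p\le1-z^2\le1-z^3\le\frac32(1-z^2)$, so
\begin{equation}\label{Qbounds}
\big(1-\tfrac32m-s\big)(1-z^2)\le Q\le\big(1-\tfrac p2s\big)(1-z^2).
\end{equation}
We also need
\[
\frac12\int_0^1\frac{1-z^3}{(1-z^2)^{3/2}}\,dz=1,\qquad C_q\equiv\frac12\int_0^1\frac{1-z^p}{(1-z^2)^{3/2}}\,dz=\frac{\sqrt\pi\,\Gamma(\frac{p+1}2)}{2\,\Gamma(\frac p2)} .
\]
For small $\epsilon=m+s+z_i$, these relations give
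\begin{equation}\label{weak}
\dot\phi_i=(m+z_i)\,[1+O(\epsilon)]-qC_q\,s\,[1+O(\epsilon)],
\end{equation}
with error constants independent of $q\in(0,1)$. The leading terms agree with the first-order deflection of Ref.~\cite{LLJ}.

Take the end point on the horizon and let $\eta\to0$ at fixed $r_0$. Then $m\to0$, $r_c\to1$ and $z_c\to r_0$. Since $q<1$, the term $qC_qr_0^q$ dominates $r_0$ if $r_0$ is small. So $\dot\phi_c<0$ for small $\eta$, which proves $\eta_*>0$.

An explicit criterion follows from (\ref{dot}) and (\ref{Qbounds}) whenever $\frac32m+s<1$:
\[
\dot\phi_i\le\frac{m+z_i(1-z_i^2)^{-1/2}}{(1-\frac32m-s)^{3/2}}-\frac{pq}4\,s\arccos z_i .
\]
For example, take $w_q=-\frac12$, $\eta=10^{-5}$, $r_O=r_S=\frac12$ and $r_0=10^{-2}$. Then $m=0.002$, $s=0.1$ and $z_i=0.02$. The first term is below $0.026$ and the subtracted term is above $0.029$, so this configuration has exactly two folds.

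Next let $\delta=1-q=3w_q+2$ tend to zero, and suppose that $\dot\phi_c<0$ at some $r_0$. The numerator in (\ref{dot}) must be negative somewhere, so $m<s$. The ray must meet a point with $K>0$, so $s<2\delta$ by (\ref{Kpos}). The horizon equation $r_c^q=1-2\eta/r_c$ gives $r_c=1+O(m)$. As $r_0\le s$, we get $\epsilon=O(s)$, and (\ref{weak}) yields
\begin{equation}\label{nec}
2\eta<r_0^2\,\big\{qC_q\,[1+O(s)]\,r_0^{-\delta}-1\big\}.
\end{equation}
Here $C_q=\frac12[1+\delta\ln2+O(\delta^2)]$. The right side can be positive only if $r_0^\delta<\frac12+O(\delta)$, so $r_0$ and $s$ are $O(2^{-1/\delta})$.

The function $r^2(qC_qr^{-\delta}-1)$ has the maximum value $\delta\,\bar r^2/(2-\delta)$, attained at
\[
\bar r=\big[qC_q(1-\tfrac\delta2)\big]^{1/\delta}=2\,e^{-3/2}\,2^{-1/\delta}\,[1+O(\delta)].
\]
The error term in (\ref{nec}) alters this maximum only by a relative amount $O(2^{-1/\delta}/\delta)$. This bounds $\eta_*$ from above. Conversely, take $r_0=\bar r$ and $2\eta=(1-\delta)\,\delta\,\bar r^2/(2-\delta)$. Then $\epsilon=O(2^{-1/\delta})$, and (\ref{weak}) gives $\dot\phi_c=\bar r\,[-\delta^2/(2-\delta)+O(2^{-1/\delta})]<0$. The two bounds match:
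\begin{equation}\label{asym}
\eta_*=e^{-3}\,\delta\;4^{-1/\delta}\,[1+O(\delta)],\qquad \delta=3w_q+2\to0^+ .
\end{equation}
The critical mass thus vanishes faster than every power of $w_q+\frac23$.

\section{Relativistic Images}

Suppose that two folds are present. By Sec.~III and Result 2, the rays form three monotonic branches. The first includes the rays without a turning point and covers $0<\Phi\le\Phi_+$. The second, $E_1\le E\le E_2$, covers $[\Phi_-,\Phi_+]$. The third, $E_2\le E<\Eps$, covers $[\Phi_-,\infty)$.

We first show that $\Phi_->\pi$. Let $u(\varphi;E)$ be the ray that leaves $u_S$ inward at $\varphi=0$. The function $J=\partial_Eu$ is not identically zero, vanishes at $\varphi=0$, and satisfies
\[
\frac{d^2J}{d\varphi^2}+\tfrac12U''J=0,\qquad \tfrac12U''=1-3m-\tfrac12p(p-1)s<1 .
\]
Differentiating $u(\Phi(E);E)=u_O$ shows that $J(\Phi)=0$ whenever $\Phi'=0$. By Sturm's comparison theorem, two zeros of $J$ are more than $\pi$ apart, which proves the claim.

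On the other hand, $\Phi_+$ can be arbitrarily large. In the units of Sec.~VII take $r_O=r_S=\frac34$. For each $q$ these radii are static once $\eta$ is small. By (\ref{Qbounds}), the ray with $r_0=\frac12$ has
\[
\Phi\ge\frac{2\arccos\frac23}{\sqrt{1-(1-q/2)\,2^{-q}}},
\]
which diverges as $q\to0$. Having fixed a small $q$, choose a second ray with $r_0<\frac12$ and $s<\frac14$, and take $\eta$ so small that $m<\frac14$ on it. This ray has larger $E$, and (\ref{Qbounds}) gives $\Phi<2\pi$ for it. So $\Phi_-<2\pi$ while $\Phi_+$ exceeds any prescribed value.

Finally we consider brightness. All images have the same redshift, so the flux is proportional to $|D^rD^t|^{-1}$, where $D^r$ and $D^t$ are the radial and tangential angular diameter distances. These are \cite{Perlick}
\[
D^r=r_S\cos\Psi\,\frac{d\Phi}{d\Theta},\qquad D^t=r_S\,\frac{\sin\Phi}{\sin\Theta},\qquad \sin^2\Psi=\frac{U_S}{E}.
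\]
For rays with a turning point they give
\begin{equation}\label{flux}
|D^rD^t|=\frac{2r_S^2\sin\gamma}{U_O}\;\frac{E\sqrt{(E-U_O)(E-U_S)}}{(E-E_-)^{3/2}}\;|\chi(E)| .
\end{equation}
The middle factor increases with $E$, because $E_-<0<U_i$. On the third branch $\chi$ is positive and increasing by convexity. The flux therefore decreases strictly along that branch. The sign of $D^r$ reverses at each fold, while $D^t$ has the same sign for all images of one order.

\medskip\noindent{\bf Result 4.} {\it Without folds there is exactly one image of each order. With folds, the number of images of order $n$ is three if $\Phi_-<\Phi_n<\Phi_+$, two if $\Phi_n=\Phi_\pm$, and one otherwise. The same rule, with $k\pi$ in place of $\Phi_n$, counts Einstein rings. In a triple, the middle image has the opposite parity to the other two. On the third branch the images become strictly fainter with increasing order. The primary image and the first Einstein ring are always single. For every $N$ there are Kiselev black holes, sources and observers for which all orders $2\le n\le N$ are triple.}

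\section{Discussion}

We have classified the images of a static source seen by a static observer in Kiselev spacetime for all $-1\le w_q<-\frac13$. For $w_q\le-\frac23$, and for $w_q>-\frac23$ with $M\sigma^{1/q}\ge\eta_*$, the lens forms one image of each order, as the Schwarzschild lens does. For smaller masses, sources and observers far enough out have exactly two radial critical circles, and the orders whose angles lie between the two folds are triple. The thin-lens pattern of two radial critical curves below a critical mass \cite{MWK,RKW} thus holds exactly in this spacetime, for bending angles of any size.

The strong deflection limit describes only the part of the third branch near $\Eps$. It therefore misses two of the three images of every tripled order, and such orders can be arbitrarily high. Equation~(\ref{asym}) shows that the effect is also invisible in an expansion of the critical mass about the solvable case $w_q=-\frac23$. The monotonicity assumed in Ref.~\cite{TAP} fails here for a standard metric. That metric is not asymptotically flat, but the rays in question never go beyond the larger of $r_O$ and $r_S$. A positive cosmological constant only shifts $U$ by a constant, which can be absorbed in $E$, so the bound of three images per order also holds for Kiselev--de Sitter black holes.

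We have not found a closed form for $\eta_*$ at general $w_q$. Our argument also does not cover charged or rotating Kiselev black holes. Charge adds a quartic term to $U$ and changes the root count of Sec.~V, and it would be interesting to know whether the bound of two folds survives.

\end{document}
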